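# Open sets with no Lyapunov exponent in any direction in the smooth and analytic Newhouse domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $r\in\{2,3,\dots,\infty,\omega\}$, a dense set of surface diffeomorphisms in the dissipative $C^r$ Newhouse domain has an open set on which no non-zero tangent vector has a Lyapunov exponent. The growth rate of the norm of the derivative does not exist there either. The statistics of the open set can be prescribed, and when they converge we determine the oscillation interval of the norm exactly. Density was previously known only for finite $r$ and for an open cone of vectors.

## 1. Introduction

Let $g$ be a diffeomorphism of a closed surface $M$. For $x\in M$ and $0\ne v\in T_xM$, put
$$\chi_n(x,v)=\frac1n\log\|Dg^n(x)v\|,\qquad \chi_n(x)=\frac1n\log\|Dg^n(x)\|.$$
The point $x$ is *Birkhoff regular* if its empirical measures $\frac1n\sum_{j<n}\delta_{g^jx}$ converge. Throughout, $r\in\{2,3,\dots,\infty,\omega\}$, and $M$ is analytic if $r=\omega$.

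A periodic saddle is *dissipative* if the product of its eigenvalues has modulus less than 1. The *Newhouse domain* $\mathcal N^r\subset\mathrm{Diff}^r(M)$ consists of the diffeomorphisms having a basic set with a robust homoclinic tangency and a dissipative periodic point (see [BB, KLNS2]). We use only the standard fact that maps with a homoclinic tangency of a dissipative saddle are dense in $\mathcal N^r$.

### Previous results

Ott and Yorke [OY] found an open set of points where a Lyapunov exponent fails to exist, near an attracting homoclinic loop.

Kiriki, Li, Nakano and Soma [KLNS1, Theorem A] treated one particular element of $\mathcal N^r$, $r<\infty$: the Colli–Vargas map [CV]. Near it they found uncountably many non-conjugate maps for which $\chi_n(x,v)$ diverges for $x$ in an open set and $v$ in an open cone. The open set can be made Birkhoff regular or irregular. They expected the result to hold densely and for $r=\infty,\omega$. They obtained all non-zero vectors only for a non-robust figure-eight example.

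The best result known to us is their recent theorem [KLNS2, Theorem 1]: for $2\le r<\infty$, a dense subset of $\mathcal N^r$ has an open set of points and an open cone of vectors for which $\chi_n(x,v)$ diverges.

Birkhoff irregular wandering domains occur densely in $\mathcal N^r$, by Kiriki–Soma [KS] for finite $r$ and by Berger–Biebler [BB] for $r=\infty,\omega$. Those theorems do not concern Lyapunov exponents. For finite $r$, wandering domains with prescribed statistics are constructed in a particular Newhouse open set in [KLNSV].

### New results

**Definition.** An open disc $U$ is a *totally irregular domain* of $g$ if there is $c>0$ such that:

* **(I)** the sets $g^n(U)$, $n\ge0$, are pairwise disjoint, and $\sup_U\|Dg^n\|\le e^{-cn}$ for all large $n$;
* **(II)** for every $x\in U$ and **every** $v\ne0$, both $\chi_n(x,v)$ and $\chi_n(x)$ satisfy $\limsup-\liminf\ge c$.

**Theorem A.** *Let $r\in\{2,3,\dots,\infty,\omega\}$, and let $f\in\mathrm{Diff}^r(M)$ have a homoclinic tangency of a dissipative saddle. Every neighbourhood of $f$ contains a diffeomorphism with a totally irregular domain. In particular, such diffeomorphisms are dense in $\mathcal N^r$.*

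*One may require that all points of the domain be Birkhoff regular, or that all be Birkhoff irregular. In either case, continuum many topological conjugacy classes occur in every neighbourhood of $f$.*

A *horseshoe* is a transitive, locally maximal hyperbolic Cantor set. It is *dissipative* if $|\det Df^n|<1$ on it for some $n\geq1$. We write $y_g$ for the continuation of a point $y$ of a horseshoe.

**Theorem B.** *Let $\Gamma$ be a dissipative horseshoe of $f\in\mathrm{Diff}^r(M)$ containing a periodic point with a homoclinic tangency. Let $\mathcal O$ be a small neighbourhood of $f$. There is $\beta_0>1$ such that, for every $\beta\in(1,\beta_0)$ and every $y\in\Gamma$, some $g\in\mathcal O$ has a totally irregular domain $U$ with the following properties for all $x\in U$.*

1. *For every continuous $\varphi$, we have $\frac1n\sum_{j<n}\big(\varphi(g^jx)-\varphi(g^jy_g)\big)\to0$.*
2. *Suppose that $y$ is Birkhoff regular. Let $\chi^s<0<\chi^u$ be the exponents of $y_g$, and put*
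$$\chi_*=\frac{\chi^s+\chi^u}{2},\qquad \chi^*=\frac{\chi^s+\beta\chi^u}{1+\beta}.$$
*Then the set of limit points of $\chi_n(x)$ is exactly $[\chi_*,\chi^*]$. For every $v\neq0$, the sequence $\chi_n(x,v)$ has upper limit $\chi^*$ and accumulates on all of $[\chi_*,\chi^*]$.*

For example, $U$ can lie in the basin of the invariant measure on a saddle orbit, even when $g$ is analytic.

**Theorem C.** *Let $f$ be a real polynomial automorphism of the plane with $|\det Df|<1$ and a homoclinic tangency. Then $f$ is a limit, uniformly on compact subsets of $\mathbb C^2$, of real polynomial automorphisms with the same Jacobian that have a totally irregular domain in $\mathbb R^2$ with bounded forward orbit.*

This applies to Hénon maps with a tangency. In [KLNS2, Corollary 1.1] the approximating maps are only finitely smooth. We claim no bound on the degrees. We also do not address the three-dimensional $C^1$ question raised in [KLNS1].

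### Method

The wandering domain follows an infinite chain of near-tangencies, as in [CV, KS]. From [BB] we take the idea of using geometrically growing return times, so that parameters can be reused once old conditions tolerate the new corrections. We also use the implicit representation of hyperbolic transitions, due to Shilnikov and Palis–Yoccoz [PY].

There are two new ingredients. First, the number of tangencies controlled simultaneously tends slowly to infinity (Section 4). This lets us prescribe all but a zero proportion of the itinerary using analytic perturbations. Second, a determinant argument treats all tangent vectors at once (Section 6).

## 2. Preliminaries

We keep the same names for continuations of saddles and horseshoes. If $r$ is finite, we first replace $f$ by a nearby $C^\infty$ map and restore the tangency by a small local perturbation. So from now on $f$ is at least $C^\infty$.

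### 2.1 The perturbations

Embed $M$ in $\mathbb R^d$, analytically if $r=\omega$, and let $\pi$ be the nearest-point projection onto $M$. Fix an open ball of $\mathbb C^d$, centred at $0$, containing $M$. Let $E$ be the Banach space of bounded holomorphic maps from this ball to $\mathbb C^d$ that are real at real points. For small $a\in E$, put
$$f_a=\pi\circ(f+a|_M).$$
This is a smooth family of diffeomorphisms, with bounded derivatives of each order. If $f$ is analytic, so is $f_a$, and $f_a\to f$ uniformly on a fixed complex neighbourhood of $M$ as $a\to0$.

The family has the following property on a fixed small ball about $0$.

**(F)** *Given $K,\varepsilon>0$, there is a finite set $\mathcal X\subset E$ such that, for every $a$ and every vector field $Y$ with $\|Y\|_{C^1}\le K$, some $X\in\mathcal X$ satisfies $\|\partial_af_a[X]-Y\circ f_a\|_{C^0}<\varepsilon$.*

Indeed, $D\pi$ has a smooth right inverse. So $D\pi(f+a)X=Y\circ f_a$ has a solution $X:M\to\mathbb R^d$ whose $C^1$ norm is bounded in terms of $K$. These solutions form a relatively compact subset of $C^0$, where polynomials are dense.

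Call a saddle with eigenvalues $\lambda,\sigma$ *non-resonant* if $\log|\lambda|/\log|\sigma|$ is irrational.

**Lemma 2.1.** *Suppose that a dissipative saddle $p$ of $f$ has a homoclinic tangency. There are arbitrarily small $a$ for which $p$ is non-resonant and has a quadratic homoclinic tangency that unfolds generically along a line in $E$.*

*Proof.* Near the tangency, write the two invariant curves as graphs with difference $d_a(x)$, where $d_0(0)=d_0'(0)=0$. Consider the four quantities
$$d_a(0),\quad d_a'(0),\quad d_a''(0),\quad \log|\lambda|/\log|\sigma|.$$
Bump perturbations near the tangency and near $p$ vary them independently to first order. Their first variations depend continuously on the velocity of the perturbation in the $C^\infty$ topology, and polynomials are dense in that topology. So these quantities define a submersion at $0$ on a four-dimensional subspace of $E$. Keep the first two equal to zero, make the third non-zero, and make the fourth irrational. Varying the first gives the generic unfolding. ∎

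### 2.2 Newhouse's theorem

A Cantor set in $\mathbb R$ has *thickness at least $\tau$* if any two distinct complementary intervals $I,I'$, not both unbounded, satisfy $\operatorname{dist}(I,I')\ge\tau\min(|I|,|I'|)$.

We quote the following from [N] and [PT, Chapters 3 and 6]. See also [R] and the summary in [KS, Sections 2–3].

**Theorem 2.2.** *Let a $C^\infty$ one-parameter family generically unfold, at parameter $0$, a quadratic homoclinic tangency of a non-resonant dissipative saddle $p$.*

*(a) There are arbitrarily small parameters at which $p$ has both a transverse homoclinic point and a homoclinic tangency.*

*(b) Suppose that $p$ lies in a horseshoe $\Gamma$, and let $\tau>0$. There are arbitrarily small parameters with a horseshoe $\Sigma$, homoclinically related to $\Gamma$, such that the stable lamination of $\Sigma$ has local transverse thickness greater than $\tau$, and $W^u(p)$ has a quadratic tangency $q$ with $W^s(p')$ for a periodic point $p'\in\Sigma$.*

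We also use the standard description of such a tangency [PT, Chapter 4 and Appendix 1]. For $g$ that is $C^3$-close to the map in (b), the two laminations extend near $q$ to $C^1$ foliations. These are tangent along a $C^1$ arc $\ell_g$ transverse to both. The arc, and the holonomies from $W^s_{\rm loc}(p)$ and $W^u_{\rm loc}(p')$ to it, depend continuously on $g$ in the $C^1$ topology. The thickness of a dynamically defined Cantor set is positive and varies continuously with $g$.

Transport to $\ell_g$ a small piece of $\Gamma\cap W^s_{\rm loc}(p)$. Transport also the successive preimages, under the return map of $p'$, of a small piece of $\Sigma\cap W^u_{\rm loc}(p')$. The maps involved have distortion close to 1. For $g$ in a fixed neighbourhood we obtain continuously varying Cantor sets $K^u(g),K^s_n(g)\subset\ell_g$ with these properties:

* $K^u(g)$ contains the image $q^u(g)$ of $p$ and has thickness at least $\tau_0$. Here $\tau_0>0$ depends on the original horseshoe $\Gamma$, but not on $\tau$.
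* $K_n^s(g)$ has thickness at least $\tau/2$. As $n\to\infty$, it shrinks uniformly to the image $q^s(g)$ of $p'$.
* Each point of $K^u(g)\cap K^s_n(g)$ is a tangency between an unstable leaf of $\Gamma$ and a stable leaf of $\Sigma$.

### 2.3 Many intersection points

Sufficiently thick Cantor sets are known to intersect in a Cantor set [HKY]. We prove the quantitative version we need, by an argument in the style of Schmidt's game. Write $|K|$ for the diameter of $K$.

**Lemma 2.3.** *For each $\tau_0>0$ there is $\theta>0$ with the following property. Let $K^u,K^s\subset\mathbb R$ be Cantor sets of thickness at least $\tau_0$ and $3\theta^{-2}$ respectively. Suppose that $|K^s|\le|K^u|$ and that $K^u$ meets the middle third of the convex hull of $K^s$. Then, for every $j\ge1$, the intersection contains $2^j$ points at mutual distances at least $\theta^j|K^s|/2$.*

*Proof.* Put $c=\tau_0/(2+\tau_0)$ and $\theta=c^2/16$. If $x\in K^u$ and $0<\rho\le|K^u|/2$, then some point of $K^u$ has distance from $x$ in $[c\rho,\rho]$. Otherwise two complementary intervals, not both unbounded, would have length at least $(1-c)\rho$ and distance less than $2c\rho=\tau_0(1-c)\rho$.

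Call $[x-\rho,x+\rho]$ *good* if $x\in K^u$, $\rho\le|K^s|/4$, and it meets no complementary interval of $K^s$ of length at least $\theta\rho$. A good interval meets both Cantor sets. The bounded gaps of $K^s$ have length at most $\theta^2|K^s|/3$, so there is a good interval of radius $|K^s|/4$.

Let $I$ be good, with centre $x$ and radius $\rho$. Apply the first observation with radii $\rho/2$ and $c\rho/4$. Together with $x$, this gives three points of $K^u$ within $\rho/2$ of $x$, at mutual distances at least $4\theta\rho$. The intervals of radius $\theta\rho$ about them lie in $I$ and are at least $2\theta\rho$ apart.

Gaps of $K^s$ of length at least $\theta^2\rho$ are at least $3\rho$ apart, so at most one meets $I$. It has length less than $\theta\rho$, so it meets at most one of the three intervals. Hence two of them are good. Iterate. Every nested sequence of these good intervals converges to a point of $K^u\cap K^s$. ∎

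Sections 3–6 prove Theorem B. Apply Lemma 2.1, and then Theorem 2.2(b) with $\tau=6\theta^{-2}$. Call the resulting map $f_*=f_{a_*}$. The parameter $a_*$ is as small as we wish.

## 3. A model with many independent tangencies

### 3.1 Hyperbolic transitions

Let $\Lambda$ be the union of $\Gamma$, $\Sigma$, and one transverse heteroclinic orbit in each direction. It is a chain transitive hyperbolic set of $f_*$. The orbit of $q$ is disjoint from $\Lambda$ and accumulates only on $\Lambda$.

Using an adapted metric and unit stable and unstable vectors, define charts
$$\psi_x(s,u)=\exp_x\big(\rho(se_x^s+ue_x^u)\big),\qquad x\in\Lambda.$$
Put $\square=[-1,1]^2$. Take $0<\delta\ll\rho\ll1$, and a finite subset of $\Lambda$ that contains the orbits of $p$ and $p'$ and whose open $\delta$-balls cover $\Lambda$. Its points are the vertices of a directed graph. Draw an edge $i\to j$ if some $x\in\Lambda$ satisfies $d(x,i)<\delta$ and $d(f_*x,j)<\delta$. By chain transitivity, the graph is strongly connected.

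An orbit segment *follows* a path $(i_t)$ if its $t$-th point lies in $\psi_{i_t}(\square)$. Each orbit in $\Lambda$ is coded by a path, which its continuation follows for all $a$ near $a_*$.

For these $a$, each edge map $F^a_{ij}=\psi_j^{-1}f_a\psi_i$ is $C^1$-close on $\square$ to a diagonal hyperbolic linear map. So there is $\kappa\in(3/4,1)$ such that the following hold.

**(H1)** For points of $\square$, the equation $F^a_{ij}(s,u)=(s',u')$ is equivalent to $(s',u)=H^a_{ij}(s,u')$. Here $H^a_{ij}:\square\to[-\kappa,\kappa]^2$ is a $\kappa$-contraction in the maximum norm, smooth in all variables including $a$.

**(H2)** $DF^a_{ij}$ preserves the unstable cone $|ds|\le|du|/2$. On that cone it contracts differences of slopes by $\kappa$ and multiplies $|du|$ by at least $1/\kappa$. The symmetric statements hold for the inverse and the stable cone.

**Lemma 3.1.** *The following hold with constants independent of the paths.*

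*(a) Given a finite path $w$ and $(\xi,u)\in\square$, exactly one $f_a$-orbit segment follows $w$ with initial $s$-coordinate $\xi$ and final $u$-coordinate $u$. Write its endpoints as*
$$(\xi,P_w(\xi,u,a))\quad\text{and}\quad(Q_w(\xi,u,a),u).$$
*Likewise, a forward infinite path defines $P_w$, independent of $u$, and a backward infinite path defines $Q_w$, independent of $\xi$. All these functions are uniformly bounded in $C^4$.*

*(b) If $w,\tilde w$ have the same first $m$ edges, then $P_w-P_{\tilde w}=O(\kappa^{m/2})$ in the $C^2$ norm in $(\xi,u)$. The same holds for $Q$ and the last $m$ edges.*

*(c) Two orbit segments following the same path of length $n$ are $O(\kappa^{\min(t,n-t)})$ apart at time $t$. Along the two segments, the growth factors of vectors staying in the unstable cones have bounded ratio. The same holds for the stable cones.*

*Proof.* By (H1), the system
$$(s_{t+1},u_t)=H^a_{i_ti_{t+1}}(s_t,u_{t+1})$$
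is a fixed point problem for a $\kappa$-contraction in the supremum norm. The derivatives of this contraction are bounded independently of the path. This gives (a).

For two solutions, let $e_t$ be the distance between their values of $(s_{t+1},u_t)$. Along common edges, $e_t\le\kappa\max(e_{t-1},e_{t+1})$, where at the ends one uses the differences of the boundary values. Iterating gives the distance estimate in (c). If the initial $s$-coordinates and the first $m$ edges agree, it gives $e_0\le2\kappa^m$. Interpolating between this $C^0$ bound and the $C^4$ bound gives (b).

Finally, by (H2) and the distance estimate, the differences of slopes along the two segments have bounded sum. Hence so do the differences of the logarithmic one-step growth factors. ∎

For infinite paths, the graphs of $P_w$ and $Q_w$ are the local stable and unstable leaves.

### 3.2 The fold

We may assume that $q$ lies outside all the sets $\psi_i(\square)$. Choose $0<N_0<N$ so that $f_*^{-N_0}q=\psi_p(z_*)$ lies in $W^u_{\rm loc}(p)$ very near $p$, and $f_*^{N-N_0}q$ lies in $W^s_{\rm loc}(p')$ very near $p'$. Put
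$$G_a=(G_a^s,G_a^u)=\psi_{p'}^{-1}f_a^N\psi_p .$$
Choose a disc $V$ about $q$ whose closure misses all the $\psi_i(\square)$ and the rest of the orbit of $q$. Then choose a small disc $Z$ about $z_*$ such that, for $a$ near $a_*$:

* $Z$ and $G_a(Z)$ lie in $(-\frac14,\frac14)^2$;
* $f_a^{N_0}\psi_p(Z)$ lies in a fixed compact subset of $V$;
* $f_a^t\psi_p(Z)$ misses $V$ for the other $t\in[0,N]$.

Let $w$ end at $p$ and let $w'$ start at $p'$. Whenever $z=(Q_w(\xi,u,a),u)$ lies in $Z$, define
$$\Delta_{w,w'}(\xi,u,u',a)=G_a^u(z)-P_{w'}(G_a^s(z),u',a),$$
$$\Phi_{w,w'}(\xi,u,\xi',u',a)=\big(\xi'-G_a^s(z),\ \partial_u\Delta_{w,w'},\ \Delta_{w,w'}\big).$$
The first and third components of $\Phi$ vanish when the fold joins the two orbit segments. The second expresses tangency. The maps $\Phi$ are uniformly bounded in $C^2$.

**Lemma 3.2.** *Given $L\geq1$ and $\delta>0$, there is $C(L,\delta)$ with the following property. Consider at most $L$ functions $\Delta_j$ of the above form. Evaluate them at the same parameter $a$, and at arguments whose points $z_j\in Z$ are $\delta$-separated. Then there are $X_i\in E$, of norm at most $C(L,\delta)$, such that*
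$$\big\|\big(\partial_a\Delta_j[X_i]\big)_{j,i}-I\big\|\le\tfrac12 .$$

*Proof.* Write $\partial_af_a[X]=Y\circ f_a$. Differentiating the fold and the contraction in Lemma 3.1 gives $\partial_a\Delta_j[X]=\mathcal L_j(Y)$. Here $\mathcal L_j$ is a linear functional on continuous vector fields with $|\mathcal L_j(Y)|\le C\|Y\|_{C^0}$, for a uniform $C$. It involves only the values of $Y$ on the two hyperbolic segments and on the passage through the fold.

If $Y$ is supported in $V$, only its value at $q_j=f_a^{N_0}\psi_p(z_j)$ contributes. In that case $\mathcal L_j(Y)$ is the covector $du-\partial_\xi P_{w'}\,ds$ applied to $D(\psi_{p'}^{-1}f_a^{N-N_0})Y(q_j)$. As a functional of $Y(q_j)$, it has norm bounded away from zero.

So there are bump fields $Y_i$ supported in $V$, with $C^1$ norm bounded in terms of $\delta$, for which $(\mathcal L_j(Y_i))$ is the identity matrix. Apply (F) with $\varepsilon=1/(2CL)$. ∎

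A *tangency for $a$* is a triple $(\omega^-,\omega^+,z)$, where $\omega^-$ is a backward infinite path ending at $p$, $\omega^+$ is a forward infinite path starting at $p'$, and $z=(Q_{\omega^-}(u,a),u)\in Z$ satisfies
$$\Delta_{\omega^-,\omega^+}=\partial_u\Delta_{\omega^-,\omega^+}=0 .$$

**Proposition 3.3.** *There are a ball $\mathcal B\subset E$ with centre $a_0$ arbitrarily near $a_*$, a constant $c_0>0$, and a non-increasing sequence $\delta_L>0$ with the following property. For every $a\in\mathcal B$ and every $L$, there are $L$ tangencies for $a$ whose points are $\delta_L$-separated and satisfy*
$$\operatorname{dist}(z,\partial Z)\ge c_0,\qquad|\partial_u^2\Delta|\ge c_0 .$$

*Proof.* By Lemma 3.2 with $L=1$, the tangency $q$ unfolds generically along a short segment through $a_*$. The order of $q^u$ and $q^s$ on the arc $\ell_g$ is opposite at the two ends of this segment. For large $n$, there is therefore a parameter $a_0$ on the segment for which $q^u$ is the midpoint of the convex hull of $K^s_n$, and $|K_n^s|<|K^u|$.

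The hypotheses of Lemma 2.3 then hold for all nearby maps, with $|K_n^s|$ bounded below. This gives the separated tangencies.

If the segment is short and $n$ is large, their points are close to $z_*$, and their leaves belong to points close to $p$ and $p'$. These leaves can be coded by paths that agree with the periodic paths of $p$ and $p'$ for as many edges as we wish. Since $q$ is quadratic, Lemma 3.1(b) gives the lower bound for $|\partial_u^2\Delta|$. ∎

The proof gives the same conclusion for all smooth maps in a $C^4$ neighbourhood of $f_{a_0}$.

## 4. An infinite chain of near-tangencies

**Proposition 4.1.** *Fix $\beta\in(1,2)$ and $b\geq1$. There are positive integers $m_k=o(\beta^k)$ with the following property. Given any finite paths $\gamma_k$, there are a parameter $a\in\mathcal B$ arbitrarily near $a_0$, an integer $k_0$, paths $w_k$ from $p'$ to $p$, and numbers $\xi_k,u_k\in[-\frac12,\frac12]$ such that, for $k>k_0$:*

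1. *$w_k$ is obtained by adding $m_k+O(1)$ edges at each end of $\gamma_k$;*
2. *$z_k=(Q_{w_k}(\xi_k,u_k,a),u_k)$ lies in $Z$, at distance at least $c_0/2$ from $\partial Z$;*
3. *$|\Phi_{w_k,w_{k+1}}(\xi_k,u_k,\xi_{k+1},u_{k+1},a)|\le e^{-b\beta^k}$.*

*Proof.* **Scales.** Choose non-decreasing integers $L_k\to\infty$ with $L_{k+1}\le L_k+1$. Let them grow so slowly that, for large $k$,
$$2\le L_k\le k/2,\qquad \delta_{L_k}^{-1}\le k,\qquad C(L_k,\delta_{L_k}/4)\le k .$$
Put
$$h_k=\beta^{k-L_k},\qquad m_k=\lceil 6bh_k/|\log\kappa|\rceil,\qquad\eta_k=e^{-2bh_k}.$$
Then $h_k$ is non-decreasing, $h_k\ge\beta^{k/2}$, $m_k=o(\beta^k)$, and $\kappa^{m_k/2}\le e^{-3bh_k}$.

Call a quantity *negligible in $k$* if it is $O(k^{-n})$ for every $n$, uniformly in $k_0$ and in the choices below. We have
$$\sum_{i\ge k}\eta_i\le e^{-bh_k}\sum_{i\ge k}e^{-b\beta^{i/2}},\tag{4.1}$$
and the last sum is negligible in $k$. Take $k_0$ large, and define the window
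$$W_k=\{j\ge k_0:\ k-L_k<j\le k\}.$$
Note that $W_k\subset W_{k-1}\cup\{k\}$.

**Inductive statement.** After stage $k\ge k_0$ we have a parameter $a$, paths $w_j$ and numbers $u_j,\xi_{j+1}$ for $k_0\le j\le k$, and a forward infinite path $\omega_k^+$. Put
$$\Phi_j=\Phi_{w_j,w_{j+1}}(\xi_j,u_j,\xi_{j+1},u_{j+1},a),$$
where for now $w_{k+1}$ means $\omega_k^+$. Define $\Delta_j$ and $z_j$ accordingly. The path $w_{k_0}$ will be backward infinite, so neither $\xi_{k_0}$ nor $u_{k+1}$ is needed. We require that
$$\Phi_j=0\quad\text{for all } j\in W_k .\tag{4.2}$$
Stage $k$ introduces one new tangency, and then corrects $a$ and each of the numbers by at most $\eta_k$.

At stage $k_0$, take $a=a_0$ and a tangency $(\omega^-_{k_0},\omega^+_{k_0},z)$ from Proposition 3.3. Put $w_{k_0}=\omega_{k_0}^-$ and $\xi_{k_0+1}=G_a^s(z)$, and let $u_{k_0}$ be the second coordinate of $z$. No correction is needed.

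**The new tangency at stage $k>k_0$.** Proposition 3.3 supplies $L_k$ tangencies for the current parameter. There are at most $L_k-1$ current points $z_j$ with $j\in W_k\setminus\{k\}$. Each is at distance less than $\delta_{L_k}/2$ from at most one of the supplied points. So we can choose a tangency $(\omega_k^-,\omega_k^+,z)$ with $z$ at distance at least $\delta_{L_k}/2$ from all these $z_j$.

Let $u_k$ be the second coordinate of $z$, and put $\xi_{k+1}=G_a^s(z)$. Form $w_k$ from the first $m_k$ edges of $\omega_{k-1}^+$, then $\gamma_k$, then the last $m_k$ edges of $\omega_k^-$. Join these three pieces by paths of bounded length. By Lemma 3.1(b), we now have
$$\Phi_{k-1},\ \Phi_k=O(\kappa^{m_k/2})=O(e^{-3bh_k}).\tag{4.3}$$
The other $\Phi_j$ with $j\in W_k$ still vanish.

From the moment the $j$-th tangency is chosen, all later changes of $a$, of the points $z_i$ with $i\le j$, and of $\partial_u^2\Delta_j$ total
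$$O\Big(\kappa^{m_j/2}+\sum_{i\ge j}\eta_i\Big).$$
This is negligible in $j$, whereas $\delta_{L_j}\ge1/j$. So, if $k_0$ is large, the following hold throughout the construction:

* $a$ is as near $a_0$ as we wish, and $|\xi_j|,|u_j|\le\frac12$;
* $\operatorname{dist}(z_j,\partial Z)\ge c_0/2$ and $|\partial_u^2\Delta_j|\ge c_0/2$;
* the points $z_j$, $j\in W_k$, are $\delta_{L_k}/4$-separated.

**The correction.** Lemma 3.2 gives directions $X_i$, $i\in W_k$, of norm at most $k$. Replace $a$ by $a+\sum\zeta_iX_i$, and regard $\Psi=(\Phi_j)_{j\in W_k}$ as a function of the three groups of variables
$$(\xi_{j+1})_{j\in W_k},\qquad(u_j)_{j\in W_k},\qquad(\zeta_j)_{j\in W_k}.$$
Group the equations by the three components of $\Phi_j$. At the current point, up to negligible entries,
$$D\Psi=\begin{pmatrix}I&*&*\\0&\operatorname{diag}(\partial_u^2\Delta_j)&*\\0&0&(\partial_a\Delta_j[X_i])\end{pmatrix},$$
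and the starred entries are $O(k)$.

There are two kinds of omitted entries. The first are $\partial_{\xi_j}\Phi_j$ and $\partial_{u_{j+1}}\Phi_j$. Comparison with infinite paths in Lemma 3.1(b) shows that they are $O(\kappa^{m_j/2})$, which is negligible in $k$ because $j>k/2$. The second are $\partial_{u_j}\Delta_j$. These are components of $\Phi_j$, so they are negligible by (4.3).

The diagonal blocks have uniformly bounded inverses. Hence there is $R\ge1$, bounded by a fixed power of $k$, such that $\|D\Psi^{-1}\|\le R$ at the current point and $\|D^2\Psi\|\le R$ on the ball of radius $1/R$ about it.

Take the current point as origin. By (4.3), $|\Psi(0)|\le1/(4R^3)$. So $x\mapsto x-D\Psi(0)^{-1}\Psi(x)$ is a contraction of the closed ball of radius $2R|\Psi(0)|$ into itself. Its fixed point satisfies (4.2). The resulting changes of $a$ and of the numbers are at most $e^{-3bh_k}$ times a fixed power of $k$, hence at most $\eta_k$. This completes stage $k$.

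**The limit.** The parameter and each of the numbers converge, and properties 1 and 2 hold in the limit. Fix $j>k_0$, and let $k>j$ be the first index with $j\notin W_k$. After stage $k-1$ we have $\Phi_j=0$, and its two paths are final. Since $k-L_k\ge j$, we have $h_k\ge\beta^j$. By (4.1), the limiting value satisfies
$$|\Phi_j|\le C\sum_{i\ge k}\eta_i\le e^{-b\beta^j}.\qquad∎$$

## 5. The wandering domain

### 5.1 The itinerary and the constants

Put $g_0=f_{a_0}$. All perturbations so far are small, so $g_0\in\mathcal O$ and $\Gamma$ is dissipative for $g_0$. For $g$ near $g_0$, put
$$S_g^s(t)=\log\|Dg^t|_{E^s(y_g)}\|,\qquad S_g^u(t)=\log\|Dg^t|_{E^u(y_g)}\|.$$
For $\beta\in(1,2)$, let $t_k$ be the first time at which $S^u_{g_0}-S^s_{g_0}\ge\beta^k/(\beta-1)$. This difference increases by $\beta^k+O(1)$ over $[t_k,t_{k+1}]$.

By hyperbolicity and dissipativity there are $0<c_1<1<C_1$, independent of $y$ and $\beta$, such that for large $k$
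$$c_1\beta^k\le t_{k+1}-t_k\le C_1\beta^k,$$
and $S^u_{g_0}+S^s_{g_0}$ decreases by at least $2c_1\beta^k$ over $[t_k,t_{k+1}]$. Let $\gamma_k$ code this part of the orbit of $y$.

Apply Proposition 4.1, with $\beta$ and $b$ as specified in (5.4) below. Put $g=f_a$ and omit $a$ from the notation. Let $n_k$ be the length of $w_k$, let $F_k$ be the composition of its edge maps, and put $R_k=G\circ F_k$. Evaluating at $(\xi_k,u_k)$, define
$$x_k=(\xi_k,P_{w_k}),\qquad\alpha_k=\partial_\xi P_{w_k},\qquad\lambda_k=\partial_\xi Q_{w_k},\qquad\sigma_k=1/\partial_uP_{w_k}.$$
Differentiating $F_k(\xi,P_{w_k})=(Q_{w_k},u)$ gives
$$DF_k(x_k)(1,\alpha_k)=\lambda_k(1,0),\qquad DF_k(x_k)(0,1)=\sigma_k(\partial_uQ_{w_k},1).\tag{5.1}$$
In particular, $|\alpha_k|\le\frac12$ by (H2).

By Lemma 3.1(c), $\log|\lambda_k|$ and $\log|\sigma_k|$ differ by $O(m_k)$ from the increments of $S_g^s$ and $S_g^u$ over $[t_k,t_{k+1}]$. The one-step increments of these sums converge uniformly to those for $g_0$ as $g\to g_0$. Put
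$$D_k=\log|\sigma_k/\lambda_k|,\qquad J_k=\log|\lambda_k\sigma_k|.$$
Taking $a$ near enough to $a_0$, we get for large $k$
$$c_1\beta^k\le n_k\le2C_1\beta^k,\qquad|D_k-\beta^k|\le(\beta-1)\beta^k,\qquad J_k\le-c_1\beta^k.\tag{5.2}$$

The segment starting at $x_k$ stays in $[-\kappa,\kappa]^2$ and ends uniformly inside $Z$. By the chain rule there is therefore $C_2\ge2$, depending only on $C_1$ and on $C^2$ bounds for the maps, their inverses and the charts, with the following property. For large $k$, all points within $e^{-C_2\beta^k}$ of $x_k$ follow $w_k$ and land in $Z$, and on this disc
$$\|D^2R_k\|,\quad|\sigma_k|,\quad|\lambda_k|^{-1},\quad\max_{0\le n\le n_k+N}\|Dg^n\|\ \le\ e^{C_2\beta^k}.\tag{5.3}$$
Since $c_1$ and $C_2$ do not depend on $\beta$ or $b$, we may choose
$$b=9C_2,\qquad1<\beta<\beta_0:=1+\frac{c_1}{12C_2}.\tag{5.4}$$

### 5.2 Proof of property (I)

Write vectors at the start of the $k$-th block as $v=v^s(1,\alpha_k)+v^u(0,1)$. Define
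$$|v|_k=\max(|v^s|,\Theta_k|v^u|),\qquad\Theta_k=e^{D_k/(1+\beta)}.$$
By (5.2), $1\le\Theta_{k+1}\le e^{C_2\beta^k}$. Put
$$\rho_k=e^{-3C_2\beta^k},\qquad U_k=\{x:|x-x_k|_k<\rho_k\}.$$

The first and third components of Proposition 4.1(3) give $R_k(x_k)-x_{k+1}=O(e^{-b\beta^k})$. The first and second components give
$$(du-\alpha_{k+1}ds)\big(DG(z_k)(\partial_uQ_{w_k},1)\big)=O(e^{-b\beta^k}).$$
By (5.3), we have $|\sigma_k|e^{-b\beta^k}\le|\lambda_k|$, and $DR_k$ varies over $U_k$ by $O(e^{-2C_2\beta^k})=O(|\lambda_k|)$. Using (5.1), it follows that throughout $U_k$, in the frames of indices $k$ and $k+1$,
$$DR_k=\begin{pmatrix}O(|\lambda_k|)&O(|\sigma_k|)\\O(|\lambda_k|)&O(|\lambda_k|)\end{pmatrix}.$$
Its norm from $|\cdot|_k$ to $|\cdot|_{k+1}$ is $O\big(\max(|\sigma_k|/\Theta_k,\ \Theta_{k+1}|\lambda_k|)\big)$. Hence
$$\log\|DR_k\|_{k,k+1}\le\frac{J_k}2+\frac{\beta-1}{2(\beta+1)}D_k+\frac{|D_{k+1}-\beta D_k|}{1+\beta}+O(1).\tag{5.5}$$
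By (5.2) and (5.4), for large $k$ the right side is at most
$$\Big(-\frac{c_1}2+\frac52(\beta-1)\Big)\beta^k+O(1)\le-\frac{c_1}4\beta^k .$$
Since $U_k$ is convex, every $x\in U_k$ satisfies
$$|R_k(x)-x_{k+1}|_{k+1}\le e^{-c_1\beta^k/4}\rho_k+O(e^{-8C_2\beta^k})=o(\rho_{k+1}).$$
The last step uses $3C_2(\beta-1)<c_1/4$. So there is $k_1$ such that all the preceding estimates hold, and $R_k(U_k)\subset U_{k+1}$, for $k\ge k_1$. Put
$$U=\psi_{p'}(U_{k_1}),\qquad T_k=\sum_{k_1\le j<k}(n_j+N).$$
Every orbit starting in $U$ follows $w_k$ during $[T_k,T_k+n_k]$. For large $k$, both $T_k$ and $n_k$ are comparable to $\beta^k$.

Summing the contraction estimates gives, uniformly on $U$,
$$\log\|Dg^{T_k}\|\le-\frac{c_1\beta^k}{4(\beta-1)}+O(1)\le-3C_2\beta^k+O(1).$$
By (5.3), $\log\|Dg^n\|\le-2C_2\beta^k+O(1)$ for $T_k\le n\le T_{k+1}$. So $\sup_U\|Dg^n\|$ and $\operatorname{diam}g^n(U)$ decay exponentially.

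If two iterates of $U$ met, there would be $l\ge1$ and $x\in U$ with $g^lx\in U$. Then $d(g^nx,g^{n+l}x)$ would decay exponentially, so the orbit of $x$ would converge to a periodic orbit. That orbit would meet $\overline V$, since $x$ visits $V$ infinitely often. It would also lie in $\bigcup_i\psi_i(\square)$, since $n_k\to\infty$. These two sets are disjoint. This contradiction proves (I).

### 5.3 Proof of Theorem B(1)

During the $k$-th block, except for $O(m_k)$ steps, the orbit of $x\in U$ follows $\gamma_k$. So does the orbit of $y_g$ during $[t_k,t_{k+1}]$. By Lemma 3.1(c), the distances between corresponding points have bounded sum.

For Lipschitz $\varphi$ and $T_k\le n\le T_{k+1}$, the two Birkhoff sums of length $n$ therefore differ by $O(1+\sum_{k_1\le j\le k}m_j)=o(n)$. Lipschitz functions are dense in $C^0(M)$, so Theorem B(1) follows.

## 6. The Lyapunov exponents

Fix $x\in U$ and a non-zero subspace $\mathcal V\subset T_xM$. Put
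$$\phi(t)=\log\|Dg^t(x)|_{\mathcal V}\|.$$
Taking a line treats a single vector. Taking the whole plane treats the norm.

On the block $[T_k,T_k+n_k]$, let $\mathcal E^u$ be the forward image of the initial vertical line, and let $\mathcal E^s$ be the backward image of the final horizontal line. By (H2) they are uniformly transverse. Measure vectors in $\mathcal E^s$ by $|ds|$ and vectors in $\mathcal E^u$ by $|du|$. With $\nu=|\log\kappa|$ and a uniform constant $C_3$, the logarithmic one-step growth lies in $[-C_3,-\nu]$ on $\mathcal E^s$ and in $[\nu,C_3]$ on $\mathcal E^u$.

Let $\phi^s(t)$ and $\phi^u(t)$ be the logarithms of the norms of the two components of $Dg^t(x)|_{\mathcal V}$ in this splitting. One of them may be $-\infty$. Then
$$\phi=\max(\phi^s,\phi^u)+O(1).\tag{6.1}$$
On the block, $\phi^s$ decreases and $\phi^u$ increases. So there is $r_k\in[0,n_k]$ such that, up to a bounded total error, $\phi$ follows the stable rates for the first $n_k-r_k$ steps and the unstable rates for the last $r_k$ steps.

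### 6.1 Proof of property (II)

Put $\hat\phi(t)=\log|\det Dg^t(x)|-\phi(t)$. Every linear map $A$ between Euclidean planes satisfies $|\det A|\le\|A\|\,\|A|_{\mathcal V}\|$. So $\hat\phi$ is bounded above, by (I).

While $\phi$ follows the stable rates, $\hat\phi$ follows the unstable rates, and conversely. The fold contributes $O(1)$. Thus
$$\hat\phi(T_{k+1})-\hat\phi(T_k)\ge\nu(n_k-r_k)-C_3r_k-O(1).$$
Since $\hat\phi$ is bounded above and $n_k\to\infty$, there are infinitely many $k$ with
$$r_k\ge\frac{\nu}{2(\nu+C_3)}\,n_k .$$
For such a large $k$, put $t'=T_k+n_k$ and $t=t'-r_k$. By (I), $\phi(t)\le0$. Therefore
$$\frac{\phi(t')}{t'}-\frac{\phi(t)}t\ \ge\ \frac{\phi(t')-\phi(t)}{t'}\ \ge\ \frac{\nu r_k-O(1)}{T_{k+1}} .$$
Since $n_k/T_{k+1}$ is bounded below, the right side exceeds a positive constant independent of $x$ and $\mathcal V$. This proves (II). So $U$ is a totally irregular domain.

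### 6.2 Proof of Theorem B(2)

If $y$ is Birkhoff regular, so are its continuations. Then $t_k$ is asymptotic to a constant multiple of $\beta^k$, and $T_k\sim t_k$. Also
$$S_g^s(t)=\chi^st+o(t),\qquad S^u_g(t)=\chi^ut+o(t).$$
It follows that
$$J_k=2\chi_*n_k+o(n_k),\qquad D_k=(\chi^u-\chi^s)n_k+o(n_k),\qquad D_{k+1}-\beta D_k=o(n_k).$$
So the right side of (5.5) is $\chi^*n_k+o(n_k)$. Summing gives
$$\log\|Dg^{T_k}(x)\|\le\chi^*T_k+o(T_k).\tag{6.2}$$

Write a time in the $k$-th block as $t=\vartheta T_k$, where $1\le\vartheta\le\beta+o(1)$. By Lemma 3.1(c), the increments of $\phi^s$ and $\phi^u$ within the block are linear with slopes $\chi^s$ and $\chi^u$, up to errors $o(T_k)$. Apply (6.2) at the beginning of the block to $\phi^s$, and at its end to $\phi^u$. This gives
$$\frac{\phi^s(t)}{T_k}\le\chi^*+\chi^s(\vartheta-1)+o(1),\qquad\frac{\phi^u(t)}{T_k}\le\beta\chi^*-\chi^u(\beta-\vartheta)+o(1).\tag{6.3}$$
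Since $\chi^s<\chi^*<\chi^u$, both bounds are at most $\vartheta\chi^*+o(1)$. Hence $\limsup\phi(t)/t\le\chi^*$.

At $\vartheta=2\beta/(1+\beta)$, both bounds in (6.3) equal $\vartheta\chi_*+o(1)$. Taking $\mathcal V=T_xM$, we see that at the corresponding integer times $\bar t_k$,
$$\log\|Dg^{\bar t_k}(x)\|\le\chi_*\bar t_k+o(\bar t_k).$$
By Theorem B(1), $\log|\det Dg^t(x)|=2\chi_*t+o(t)$. So both singular values of $Dg^{\bar t_k}(x)$ are $\exp(\chi_*\bar t_k+o(\bar t_k))$. Consequently $\phi(\bar t_k)/\bar t_k\to\chi_*$ for **every** $\mathcal V$.

By (6.1), at time $\bar t_k$ one of the two bounds in (6.3) is therefore attained up to $o(1)$. If it is the first, going back to the beginning of the block gives $\phi(T_k)\ge\chi^*T_k-o(T_k)$. If it is the second, going forward gives $\phi(T_{k+1})\ge\chi^*T_{k+1}-o(T_k)$. Thus $\limsup\phi(t)/t=\chi^*$.

Consecutive terms of $\phi(t)/t$ differ by $O(1/t)$, so its limit points fill $[\chi_*,\chi^*]$. For the norm there are no others, because $\|A\|^2\ge|\det A|$. Theorem B is proved. ∎

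## 7. Proofs of Theorems A and C

**Proof of Theorem A.** By Lemma 2.1 and Theorem 2.2(a), we may assume that the saddle $p$ has a transverse homoclinic point as well as a tangency. Smale's construction gives horseshoes containing $p$ whose orbits spend an arbitrarily large proportion of their time near the orbit of $p$. Such a horseshoe $\Gamma$ is dissipative, so Theorem B applies. This proves the first two assertions.

For each $h\in(0,h_{\rm top}(f|_\Gamma))$, choose an invariant measure $\mu_h$ on $\Gamma$ of entropy $h$. A convex combination of the measure of maximal entropy and the periodic measure $\mu_p$ will do.

Every non-empty compact connected set of invariant measures on $\Gamma$ is the set of limits of the empirical measures of some point of $\Gamma$. This is Sigmund's theorem [S], applied to a mixing component of an iterate. Choose $y$ with limit set $\{\mu_h\}$ for the regular case, and with limit set the segment $[\mu_p,\mu_h]$ for the irregular case. Theorem B gives $g_h$ in the prescribed neighbourhood, with a totally irregular domain of the required Birkhoff type.

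For any diffeomorphism $g$, let $H_g(x)$ be the supremum of the entropies of the limits of the empirical measures of $x$. Let $\mathcal H(g)$ be the set of $h$ for which $H_g^{-1}(h)$ has non-empty interior. This set is countable, because these interiors are disjoint. It is invariant under topological conjugacy, and $h\in\mathcal H(g_h)$. So each conjugacy class contains $g_h$ for only countably many $h$, and continuum many classes occur. ∎

**Proof of Theorem C.** All the constructions take place in a large closed disc. We only have to replace the space of perturbations.

Every real polynomial in two variables is a linear combination of powers of linear forms. The Hamiltonian flow of such a power consists of polynomial shears. So, given finitely many polynomial Hamiltonian vector fields, there is a finite-dimensional family $\Omega_a$ of compositions of shears, with $\Omega_0=\mathrm{id}$, whose velocities at $0$ include the given fields. Composing with $\Omega_a$ preserves the class of polynomial automorphisms and the Jacobian.

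The bump fields in Lemmas 2.1 and 3.2 can be chosen Hamiltonian. In Lemma 2.1, note that $\log|\lambda|/\log|\sigma|$ varies with $\sigma$ when $|\lambda\sigma|<1$ is fixed. On the disc, smooth Hamiltonian fields are $C^\infty$ limits of polynomial Hamiltonian fields.

So the finitely many preliminary perturbations, up to and including Proposition 3.3, can be made in families of this kind. They give a polynomial automorphism $g_0$, arbitrarily near $f$, with a dissipative horseshoe $\Gamma$, such that the conclusion of Proposition 3.3 holds on a $C^4$ neighbourhood of $g_0$. The constants $\kappa,c_0,\delta_L,c_1,C_1,C_2$, and the constant in the $O(m_k)$ estimate of Section 5.1, depend on this neighbourhood and not on a family. Take $y=p$, and fix $b$ and $\beta$ by (5.4).

Now use a constant window $L_k=L$ in Section 4. Then
$$m_k\le\frac{6b}{|\log\kappa|}\,\beta^{-L}\beta^k+1 .$$
For large $L$, this is enough to obtain (5.2). The proofs of (I) and (II) make no other use of $m_k=o(\beta^k)$.

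With $L$ fixed, Lemma 3.2 needs (F) for only one pair $(K,\varepsilon)$, independent of the family, and only for Hamiltonian fields. By Arzelà–Ascoli, finitely many polynomial Hamiltonian fields approximate all these fields within $\varepsilon/2$. Take the corresponding family $f_a=\Omega_a\circ g_0$. It satisfies the required instance of (F) on a small ball about $a_0=0$.

The induction of Section 4 applies unchanged. Sections 5.1, 5.2 and 6.1 then give arbitrarily small $a$ for which $f_a$ has a totally irregular domain. Its forward orbit stays in the charts and the fold passage, so it is bounded. ∎

## References

[BB] P. Berger, S. Biebler, *Emergence of wandering stable components*, J. Amer. Math. Soc. 36 (2023), 397–482.

[CV] E. Colli, E. Vargas, *Non-trivial wandering domains and homoclinic bifurcations*, Ergodic Theory Dynam. Systems 21 (2001), 1657–1681.

[HKY] B. Hunt, I. Kan, J. Yorke, *When Cantor sets intersect thickly*, Trans. Amer. Math. Soc. 339 (1993), 869–888.

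[KLNS1] S. Kiriki, X. Li, Y. Nakano, T. Soma, *Abundance of observable Lyapunov irregular sets*, Comm. Math. Phys. 391 (2022); arXiv:2110.11727.

[KLNS2] S. Kiriki, X. Li, Y. Nakano, T. Soma, *Non-existence of Lyapunov exponents in the Newhouse domain*, arXiv:2604.10913 (2026).

[KLNSV] S. Kiriki, X. Li, Y. Nakano, T. Soma, E. Vargas, *Takens' Last Problem and strong pluripotency*, arXiv:2404.17932.

[KS] S. Kiriki, T. Soma, *Takens' last problem and existence of non-trivial wandering domains*, Adv. Math. 306 (2017), 524–588.

[N] S. Newhouse, *The abundance of wild hyperbolic sets and non-smooth stable sets for diffeomorphisms*, Publ. Math. IHÉS 50 (1979), 101–151.

[OY] W. Ott, J. Yorke, *When Lyapunov exponents fail to exist*, Phys. Rev. E 78 (2008), 056203.

[PT] J. Palis, F. Takens, *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations*, Cambridge University Press, 1993.

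[PY] J. Palis, J.-C. Yoccoz, *Implicit formalism for affine-like maps and parabolic composition*, in *Global Analysis of Dynamical Systems*, Institute of Physics, 2001.

[R] C. Robinson, *Bifurcation to infinitely many sinks*, Comm. Math. Phys. 90 (1983), 433–459.

[S] K. Sigmund, *On dynamical systems with the specification property*, Trans. Amer. Math. Soc. 190 (1974), 285–299.
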